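\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROP}{Proposition}[section]
\newenvironment{PROOF}{\par\noindent{\bf Proof}.}{\ \rule[-1pt]{4pt}{8pt}\par\vspace{2ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{center}
{\large\textbf{SLOW MANIFOLDS AND FAST FIBERS}}\\[1ex]
{\large\textbf{FOR ARBITRARY STIFF SYSTEMS:}}\\[1ex]
{\large\textbf{CSP WITHOUT FENICHEL'S HYPOTHESES}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent\textbf{Abstract.}
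The Computational Singular Perturbation (CSP) method is meant to reduce any stiff system of differential equations, without prior knowledge of its time scales. Proofs of its accuracy, however, assume a nondegenerate critical manifold and a given separation of time scales. This paper removes these assumptions. Let a solution of an analytic system with right member bounded by $1/\eps$ be representable by $K$ analytic arcs. It is shown that the time interval can be cut into $K(\log 1/\eps)^C$ windows, on each of which the solution follows an exact, local slow manifold with an invariant family of fast subspaces. The CSP iteration, stripped of its normalizing factor and started from a suitable subset of the original coordinates, approximates both beyond all orders in $\eps$. Neither normal hyperbolicity, nor a spectral gap, nor a change of variables is needed. For reaction networks with detailed balance, $K=\cO(\log^2 1/\eps)$ on compact sets of positive concentrations, uniformly in the rate constants. An example shows that the result is false if the normalizing factor is retained.
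\end{small}

\section{Introduction}

Lam and Goussis~\cite{L93,LG94} designed the Computational Singular Perturbation (CSP) method to replace singular perturbation analysis by hand. The method is supposed to accept a system of kinetic equations as it stands, find the modes that are fast and exhausted, and return a smaller system that is not stiff. The user is not asked to rescale variables or to identify a small parameter, and the number of exhausted modes may change along a trajectory; see also~\cite{VP09}.

The theory covers much less. Zagaris, Kaper, and Kaper proved that each iteration gains one order of accuracy for the slow manifold~\cite{ZKK04a} and for the tangent spaces to the fast fibers~\cite{ZKK04b}. They worked with fast--slow systems to which Fenichel's theorems~\cite{F79} apply. The method has since been given a coordinate-free form~\cite{KKZ15} and adapted to nonstandard fast--slow systems~\cite{LW20}. The closely related zero-derivative principle was analyzed in~\cite{GKKZ05,ZKK05,ZGKK09,BBDK15}, and exponentially small errors were obtained for another iteration in~\cite{KBS14}. All the accuracy results known to us start from a given separation of time scales and a critical manifold along which the fast Jacobian is nonsingular.

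Kinetic mechanisms rarely come in this form. Their rates are spread over many orders of magnitude, they cross along trajectories, and the fast Jacobian may be singular on the whole critical manifold. Fenichel's theory has been extended to several time scales~\cite{CT17,LRW21}, and there are algorithms that search for a scaling to which it applies~\cite{KLRSW21,D22}. These algorithms test a nondegeneracy condition and can fail. The question behind the CSP method thus remains. Does a stiff system always have slow manifolds and fast fibers, and can they be found by differentiating the vector field?

In this paper, we answer the question affirmatively, locally along every solution of every analytic system. If the solution can be described by $K$ analytic arcs, then its time interval can be cut into $K$ windows, up to a logarithmic factor, each with its own set of quasi-steady-state variables. On each window there is an exact manifold of slow solutions, and every nearby point off this manifold moves fast. Each iteration improves the approximation of the manifold and of the fast subspaces by a large factor. Folds, initial layers, undamped or explosive fast modes, and nilpotent Jacobians need no separate treatment. The result is a converse of the theorems of Tikhonov and Fenichel, and a general form of Kreiss's bounded derivative principle~\cite{K79}.

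This generality has a price. The conclusions hold in a tube whose radius is a power of $\eps$, and the factor $(\Lambda^{11})^{-1}$ must be dropped from the CSP update. We show by examples that neither restriction can be removed.

The paper is organized as follows. Section~\ref{s-set} fixes the setting. Section~\ref{s-CSP} describes the iteration and states the main results, Theorem~\ref{t-M} on slow manifolds and Theorem~\ref{t-F} on fast fibers. They are proved in Section~\ref{s-proof}. Section~\ref{s-db} applies them to reaction networks with detailed balance. Section~\ref{s-disc} discusses the projection of initial conditions and the limits of the theory. An appendix supplies the linear tools.

\section{Stiff Systems and Resolved Solutions \label{s-set}}

Let $x_*(t)$, $0\le t\le 1$, be a solution of a real system
\begin{equation}
\dot x=g(x),\qquad x\in\RR^N. \label{sys}
\end{equation}
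We assume only that $g$ extends holomorphically to the points of $\CC^N$ at distance less than $1$ from the orbit of $x_*$, and that
\begin{equation}
|g|\le 1/\eps \label{bound}
\end{equation}
there. The number $\eps$ is merely a bound. It does not single out any terms or variables.

If $x_*$ itself oscillates at the rate $1/\eps$, there is nothing to reduce. We therefore need a measure of the complexity of the solution. For a closed interval $I$ of length $|I|$, put
\[
\Omega(I)=\{t\in\CC:\ \mathrm{dist}(t,I)<|I|\}.
\]
Let $0\le\delta\le 1/4$. We call $I\subset[0,1]$ \emph{$\delta$-resolved} if there is a holomorphic curve $\xi:\Omega(I)\to\CC^N$, real on the real axis, such that
\[
|\xi-x_*|\le\delta\ \text{ on } I,\qquad |\xi(t)-\xi(t')|\le 1/4\ \text{ for } t,t'\in\Omega(I).
\]
Let $K(\delta)$ be the least number of $\delta$-resolved intervals that cover $[0,1]$.

Cauchy's existence theorem gives $K(0)=\cO(1/\eps)$, so $K(\delta)$ is finite for every solution. The problem is stiff when $K(\delta)\ll1/\eps$.

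\medskip\noindent\textbf{Remark 2.1.}
Suppose that $|x_*|\le1$ and that $x_*$ is within $\delta$ of a piecewise polynomial with $k$ pieces of degree $d\ge1$. Markov's inequality then gives $K(\delta)=\cO(kd^2)$. In particular, if all derivatives of $x_*$ are bounded uniformly in $\eps$, then $K(\eps^p)=\cO(\eps^{-\alpha})$ for all $p,\alpha>0$.

\section{The CSP Method \label{s-CSP}}

\subsection{The Iteration}

For a function $F$ on the phase space, write $\dot F=(DF)g$. The CSP method refines a basis $A=(A_1,A_2)$ and its dual $B$. The columns of $A_1$ are the fast vectors, and $B^1$ denotes the corresponding rows of $B$. Let $\Lambda=B((Dg)A-\dot A)$. The basic refinements~\cite{L93,LG94} are
\begin{equation}
B^1\mapsto(\Lambda^{11})^{-1}(\dot B^1+B^1Dg),\qquad A_1\mapsto((Dg)A_1-\dot A_1)(\Lambda^{11})^{-1}. \label{csp}
\end{equation}

We omit the factor $(\Lambda^{11})^{-1}$ and start from coordinate vectors. Let $S\subset\{1,\dots,N\}$ have $n$ elements, and put $m=N-n$. Write $x=(y,z)$, where $z$ collects the coordinates in $S$, and let $E_S$ be the $N\times n$ matrix of the corresponding unit vectors. Superscripts $y$ and $z$ denote components. Define
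\[
\begin{aligned}
B_{(0)}&=E_S^T, &\qquad B_{(q+1)}&=\dot B_{(q)}+B_{(q)}Dg,\\
A^{(0)}&=E_S, &\qquad A^{(q+1)}&=(Dg)A^{(q)}-\dot A^{(q)}.
\end{aligned}
\]
The fast amplitude $F_q=B_{(q-1)}g$ is the derivative $d^qz/dt^q$, expressed as a function of $x$. The CSP manifold and the CSP fiber of order $q\ge1$ are
\[
\cK_S^{(q)}=\{x:F_q(x)=0\},\qquad \mathcal{L}_S^{(q)}(x)=\mathrm{span}\,(\mathrm{cols}\ A^{(q)}(x)).
\]
For $q=1$, the condition $F_q=0$ is the quasi-steady-state approximation. In general, it is the zero-derivative principle of~\cite{GKKZ05}, whose relation to~(\ref{csp}) was pointed out in~\cite{ZKK05}. These objects are explicit and global, and they do not depend on $x_*$.

\subsection{Approximation of the Slow Manifold}

In the following theorem, $G$ is the separation of time scales that we wish to achieve. It is not a hypothesis on the system.

\begin{THEOREM}\label{t-M}
There are positive constants $a$, $C$, $\eps_0$, depending only on $N$, with the following property. Assume~(\ref{bound}), let
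\[
\eps\le\eps_0,\qquad 0\le\delta\le\eps^C,\qquad (\log1/\eps)^C\le G\le1/\eps,
\]
and put $e_q=\eps^{-C}q!\,G^{-q}$. Then $[0,1]$ can be cut into at most $K(\delta)\,G^{N+2}$ intervals, called windows. To each window $I$ belong
\begin{itemize}
\item a time scale $\ell\in[\,|I|,1]$ and a set $S$, which defines $x=(y,z)$;
\item a set $\cQ$ of admissible orders, consisting of the integers $1\le q\le\log(1/\eps)$ with at most $C\log(1/\eps)/\log G$ exceptions;
\item a real-analytic function $h(t,y)$, for $t\in I$ and $|y-y_*(t)|\le\eps^a$.
\end{itemize}
Let $\cM_t$ be the graph of $h(t,\cdot)$, and let $\cU_t$ be the tube
\[
\cU_t=\{(y,z):\ |y-y_*(t)|\le\eps^a,\ |z-h(t,y)|\le\eps^a\}.
\]
The following statements hold for all $t\in I$ and $q\in\cQ$.
\begin{enumerate}
\item[(i)] A solution that lies on $\cM_t$ at one time remains on this family as long as $|y-y_*(t)|\le\eps^a$. It is slow:
\[
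|d^kx/dt^k|\le k!\,\ell^{-k},\qquad k=1,2,\dots.
\]
One such solution stays within $\delta^{1/2}$ of $x_*$ throughout $I$.
\item[(ii)] Points off $\cM_t$ move fast: for every $(y,z)\in\cU_t$,
\[
|z-h(t,y)|\le e_q+\eps^{-C}(\ell/G)^q\,|F_q(y,z)|.
\]
\item[(iii)] The set $\cK_S^{(q)}\cap\cU_t$ is a real-analytic graph $z=\psi_q(y)$ over the ball $|y-y_*(t)|\le\eps^a$. On it, $D_zF_q$ is invertible, and
\[
|\psi_q(y)-h(t,y)|\le e_q.
\]
\item[(iv)] For every $t_0\in I$, the solution of the reduced problem
\[
\dot y=g^y(y,\psi_q(y)),\qquad y(t_0)=y_*(t_0),
\]
exists on $I$, and $(y,\psi_q(y))$ stays within $e_q+\delta^{1/2}$ of $x_*$.
\end{enumerate}
\end{THEOREM}

The set $S$ is empty on windows where no mode is exhausted. By~(i), a single Taylor step of length comparable to $|I|$ is possible on $\cM_t$. The reduction thus replaces the stiffness $1/\eps$ by the number of windows.

Two choices of $G$ are of particular interest. If $G=\eps^{-\alpha}$, then $e_q=q!\,\eps^{\alpha q-C}$, and at most $C/\alpha$ orders are excluded. Each iteration gains a fixed power of $\eps$, as in~\cite{ZKK04a}. If $G=(\log1/\eps)^C$, the number of windows is $K(\delta)$ times a power of $\log(1/\eps)$. For $q$ comparable to $\log(1/\eps)$, the error $e_q$ is then smaller than every power of $\eps$.

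\medskip\noindent\textbf{Remark 3.1.}
The number of windows is nearly optimal. By~(i), every window is a union of $15$ intervals that are $\delta^{1/2}$-resolved. Hence any partition with property~(i) has at least $K(\delta^{1/2})/15$ members.

\medskip\noindent\textbf{Remark 3.2.}
The family $\cM_t$ is an integral manifold and may depend on $t$. This dependence is negligible, since $\cM_t$ is within $e_q$ of the fixed set $\cK_S^{(q)}$.

\subsection{Approximation of the Fast Fibers}

The same set $S$ and the same orders serve for the fibers.

\begin{THEOREM}\label{t-F}
On each window of Theorem~\ref{t-M}, there are $n$-dimensional subspaces $\cE_t(p)\subset\RR^N$, $p\in\cM_t$, that are complementary to $T_p\cM_t$ and invariant under the linearized flow. For every $q\in\cQ$, the CSP fiber $\mathcal{L}_S^{(q)}(y,\psi_q(y))$ has dimension $n$ and makes an angle of at most $e_q$ with $\cE_t(y,h(t,y))$.
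\end{THEOREM}

In a basis adapted to $\cE_t\oplus T\cM_t$, the operator $\Lambda$ is block-diagonal. This is the structure that was obtained in~\cite{ZKK04b} from Fenichel's theory.

\section{Proof of Theorems~\ref{t-M} and~\ref{t-F} \label{s-proof}}

Section~\ref{ss-win} finds the time scales by diagonalizing the variational equation. Section~\ref{ss-S} selects $S$ and $\cQ$. The main difficulty is that the fast rates may differ by powers of $\eps$, and $F_q$ involves their $q$th powers. An estimate of the nonlinear terms by the largest rate is therefore useless. In Section~\ref{ss-nest}, we construct coordinates in which each fast amplitude is multiplied only by its own rate. Sections~\ref{ss-M} and~\ref{ss-F} complete the proofs.

Throughout, $L=1/\eps$ is large and $Q=\lfloor\log L\rfloor$. Constants $C$ depend only on $N$ and may increase from line to line. We put $F^*(t)=\overline{F(\bar t)}$ and call $F$ real if $F^*=F$. Supremum norms are denoted by $\|\cdot\|$. The words \emph{small} and \emph{steady} are defined in Lemma~\ref{l-cut}. Let $\kappa=c_N/2$, with $c_N$ as in Lemma~\ref{l-rh}.

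\subsection{The Time Scales \label{ss-win}}

\begin{LEMMA}\label{l-win}
The interval $[0,1]$ can be cut into at most $K(\delta)(\log L)^CG^{N+1}$ intervals $I$, each with a time scale $\ell\in[\,|I|,1]$, as follows. Measure time in units of $\ell$ from the midpoint of $I$, so $I\subset[-\frac12,\frac12]$. Then, on the disc $|t|<10$:
\begin{enumerate}
\item[(a)] There is a real holomorphic curve $\xi$, with oscillation at most $1/4$, such that $|\dot\xi-g(\xi)|\le CL\delta^{3/4}$, and $|\xi-x_*|\le\delta$ on $I$.
\item[(b)] With $J=Dg(\xi)$, there is a holomorphic matrix $P$ such that
\[
\dot P=JP-PM,\quad M=\mathrm{diag}(0,\dots,0,\mu_1,\dots,\mu_n),\quad |P|,|P^{-1}|\le L^C.
\]
\item[(c)] There are constants $\nu_j$ with $|\mu_j(t)-\nu_j|\le\kappa|\nu_j|$. The rates $\lambda_j=|\nu_j|$ satisfy $G\le\lambda_1\le\dots\le\lambda_n\le L^C$.
\item[(d)] The first $m=N-n$ columns $P_s$ of $P$ and the first $m$ rows $\Pi_s$ of $P^{-1}$ are real.
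\end{enumerate}
\end{LEMMA}

\begin{PROOF}
Take a $\delta$-resolved interval, rescaled to length one, and a point $t_1$ in it. The function $\xi(t)-\xi(t_1)-\int_{t_1}^tg(\xi)$ is bounded by $CL$ on the complex neighborhood and by $CL\delta$ on the interval. By the two-constants theorem, it is bounded by $CL\delta^{3/4}$ within a fixed distance of the interval. Cauchy's estimate gives the bound in~(a), after cutting into a bounded number of pieces. The bound persists when the unit of time is decreased.

Apply Lemma~\ref{l-lin} to $J$. Then apply Lemma~\ref{l-cut} to the $N$ diagonal entries, multiplied by the length of the interval. On a resulting interval of length $\ell_0$, each entry is steady or bounded by $1/\ell_0$. Let $\nu$ run through the values of the entries at the midpoint. One of the ranges $(G^k,G^{k+1})$, $1\le k\le N+1$, contains none of the numbers $\ell_0|\nu|$. Put $\ell=\ell_0G^{-k}$, and cut the interval into $\lceil G^k\rceil$ equal parts.

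In the new unit of time, the entries with $\ell_0|\nu|\le G^k$ are bounded by $2$. We remove each such entry $\mu$ by multiplying its column of $P$ by $\exp\int_0^t\mu$. The remaining entries satisfy~(c).

To obtain~(d), let $V=P\exp\int_0^tM$, a fundamental matrix of $\dot v=Jv$. Since $J$ is real, $P_s^*=VY$ with $Y$ constant. Let $Y_1$ be the top $m\times m$ block of $Y$. Replacing $P_s$ by the real matrix $\alpha P_s+\bar\alpha P_s^*$, $|\alpha|=1$, multiplies $|\det P|$ by $|\det(\alpha^2I_m+Y_1)|$. A monic polynomial has modulus at least one somewhere on the unit circle. Hence $\alpha$ can be chosen so that~(b) is preserved.

Next, $\tilde\Pi=(\Pi_s+\Pi_s^*)/2$ solves the adjoint equation $\dot\omega=-\omega J$, and $\tilde\Pi P_s=I_m$. Replace the last $n$ columns $P_f$ of $P$ by $P_f-P_s\tilde\Pi P_f$. This preserves the differential equation and the determinant, and it makes $\tilde\Pi$ the first $m$ rows of $P^{-1}$.
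\end{PROOF}

From now on, time is measured in units of $\ell$. The bound $|g|\le L$ remains valid.

\subsection{The Choice of the Fast Variables \label{ss-S}}

Let $p_1,\dots,p_n$ be the last $n$ columns of $P$, and let $\pi_1,\dots,\pi_n$ be the last $n$ rows of $P^{-1}$. Let $P_q$ be the matrix with columns $p_{j,q}$ and $\Pi_q$ the matrix with rows $\pi_{j,q}$, where
\[
p_{j,q}=\mu_j^{-q}\Big(\frac d{dt}+\mu_j\Big)^qp_j,\qquad
\pi_{j,q}=\mu_j^{-q}\Big(-\frac d{dt}+\mu_j\Big)^q\pi_j.
\]
Since $P$ may be badly conditioned, these matrices cannot be treated as small perturbations of $P_0$ and $\Pi_0$. We use their dependence on $q$ instead.

\begin{LEMMA}\label{l-S}
Each interval of Lemma~\ref{l-win} can be cut into at most $C(\log L)^4$ parts with the following property. For each part there is a set $S$ of $n$ indices such that, throughout the part,
\begin{equation}
|(E_S^TP_q)^{-1}|+|(\Pi_qE_S)^{-1}|\le L^C \label{nondeg}
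\end{equation}
for $q=0$ and for all $1\le q\le Q$ with at most $C\log L/\log G$ exceptions.
\end{LEMMA}

\begin{PROOF}
Fix $t$ with $|t|\le2$, and write
\[
p_j(t+s)\exp\int_t^{t+s}\mu_j=e^{\mu_j(t)s}\sum_{i\ge0}f_is^i.
\]
Since $|\dot\mu_j|\le C\lambda_j$, the series is bounded by $L^C$ for $|s|\le\lambda_j^{-1/2}$. Hence $|f_i|\le L^C\lambda_j^{i/2}$. By Leibniz's rule,
\[
p_{j,q}(t)=\sum_{i\ge0}q(q-1)\cdots(q-i+1)\,f_i\,\mu_j(t)^{-i}.
\]
For integers $0\le q\le Q$, the $i$th term is at most $L^C(2Q/\sqrt G)^i\le L^CG^{-i/3}$. The same argument applies to $\pi_{j,q}$. In particular, $|P_q|,|\Pi_q|\le L^C$.

Put $d_{S,q}=\det(E_S^TP_q)\det(\Pi_qE_S)$. Truncating the sums after $i=b$ gives a polynomial $\wp$ of degree at most $2Nb$ such that
\[
\wp(0)=d_{S,0}(t),\qquad |d_{S,q}(t)-\wp(q)|\le L^{C_1}G^{-b/3}\quad(0\le q\le Q),
\]
where $C_1$ does not depend on $b$. Let $b$ be the least integer with $G^{b/6}\ge L^{C_1+1}$. Since $G\le L$, we have $G^{b/6}\le L^{C_1+2}$ and $b\le C\log L/\log G$.

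The Cauchy--Binet formula gives $\sum_Sd_{S,0}=\det(\Pi_0P_0)=1$. Hence $|d_{S,0}(t)|\ge2^{-N}$ for some $S$. For any $2Nb+1$ distinct integers $q_k\in[0,Q]$, Lagrange interpolation gives
\[
2^{-N}\le|\wp(0)|\le(2Q)^{2Nb}\max_k|\wp(q_k)|\le G^{b/6}\max_k|\wp(q_k)|,
\]
because $G\ge(2Q)^{12N}$. The truncation error is at most $L^{-1}G^{-b/6}$. It follows that $|d_{S,q}(t)|\ge L^{-C_1-3}$ for all but at most $2Nb$ values of $q\le Q$.

Now apply Lemma~\ref{l-cut} to all the functions $d_{S,q}$, $q\le Q$, with an exponent $A>C_1+3$. On each resulting part, choose $S$ as above at the midpoint. The function $d_{S,0}$ and the nonexceptional $d_{S,q}$ are not small, so they are steady. They are therefore bounded below by $L^{-C}$ throughout the part, and~(\ref{nondeg}) follows from Cramer's rule.
\end{PROOF}

These parts are the windows. There are at most $K(\delta)(\log L)^CG^{N+1}\le K(\delta)G^{N+2}$ of them. We fix one, call it $I$ again, and let $\cQ$ be its set of nonexceptional orders $q\ge1$.

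\medskip\noindent\textbf{Remark 4.1.}
The numbers $d_{S,0}$ are the principal minors of the projector $P_0\Pi_0$ onto the fast modes. For $n=1$, they are the analogue of Lam's radical pointer~\cite{L93}.

\subsection{Nested Families of Solutions \label{ss-nest}}

We use the rhombi $R(t_0,s)$ that Lemma~\ref{l-rh} associates with $\nu_1,\dots,\nu_n$. Let $R$ be such a rhombus in the disc $|t|<10$. By~(b), (c), and that lemma, the operators
\[
v\mapsto\dot v-Jv,\qquad \omega\mapsto\dot\omega+\omega J
\]
have right inverses $\cG$, $\cG'$ of norm at most $L^C$ on the bounded holomorphic functions on $R$. (For the zero entries of $M$, integrate from the center.) Replacing $\cG f$ by $\frac12(\cG f+(\cG f^*)^*)$, and likewise for $\cG'$, we make them preserve real functions.

Near $\xi$ we have $|D^2g|\le CL$, so the contraction principle gives two facts. First, on $R_0=R(0,4)$ the equation $u=\cG[g(\xi+u)-\dot\xi-Ju]$ yields a real solution $\hat x=\xi+u$ of~(\ref{sys}), with
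\[
\|\hat x-\xi\|\le L^C\delta^{3/4}\le\sigma,\qquad \sigma=\delta^{2/3}.
\]
Second, let $\zeta$ solve~(\ref{sys}) on $R$, let $\dot v=Jv$, and suppose that $\|v\|+\|\zeta-\xi\|$ is at most a sufficiently high power of $1/L$. Then
\[
u=\cG[g(\zeta+v+u)-g(\zeta)-J(v+u)]
\]
yields a solution $\zeta+v+u$ of~(\ref{sys}) on $R$, with
\begin{equation}
\|u\|\le L^C\|v\|\,(\|v\|+\|\zeta-\xi\|). \label{cont}
\end{equation}
It depends holomorphically on any parameters in $\zeta$ and $v$, and it is real if they are.

Let $\eta\in\CC^m$ and $w\in\CC^n$ be small, and put $\rho=|\eta|+|w|+\sigma$. Taking $\zeta=\hat x$ and $v=P_s\eta$, we obtain the slow solutions
\begin{equation}
X_0(t;\eta)=\hat x+P_s\eta+\cO(L^C|\eta|\rho)\quad\text{on }R_0. \label{X0}
\end{equation}

Now fix $t_0\in I$, and define
\[
R_j=R(t_0,2Q/\lambda_j),\qquad v_j=p_j\exp\int_{t_0}^t\mu_j,\qquad j=1,\dots,n.
\]
Then $R_0\supset R_1\supset\dots\supset R_n$. Moreover, $\dot v_j=Jv_j$ and $|v_j|\le L^Ce^{8Q}\le L^C$ on $R_j$. We add the fast modes one at a time, the slowest first. Taking $\zeta=X_{j-1}$ and $v=w_jv_j$ on $R_j$, we obtain solutions
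\begin{equation}
X_j=X_{j-1}+w_j\big(v_j+\cO(L^C\rho)\big)\quad\text{on }R_j. \label{Xj}
\end{equation}
The expression in parentheses is holomorphic in $(t,\eta,w)$.

The rhombus $R_0$ contains the unit disc about $t_0$, and $R_j$ contains the disc of radius $Q/\lambda_j$. Since $q!\le Q^q$ for $1\le q\le Q$, Cauchy's estimate gives
\begin{equation}
|f^{(q)}(t_0)|\le q!\,\sup_{R_0}|f|,\qquad |f^{(q)}(t_0)|\le\lambda_j^q\,\sup_{R_j}|f|\quad(j\ge1). \label{cauchy}
\end{equation}

\subsection{Proof of Theorem~\ref{t-M} \label{ss-M}}

\noindent\textbf{Step 1.} We compute the fast amplitude.

Put $\Phi(\eta,w)=X_n(t_0)$ and $\Delta=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. The value $F_q(\Phi)$ is the $q$th derivative of $X_n^z$ at $t_0$. Write $X_n$ as $X_0$ plus the increments~(\ref{Xj}), and apply~(\ref{cauchy}) to each term on its own rhombus. The result is
\begin{equation}
F_q(\Phi(\eta,w))=f_q(\eta)+\Xi(\eta,w)\,\Delta^qw, \label{key}
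\end{equation}
where $f_q$ and $\Xi$ are holomorphic, $|f_q|\le q!$, and
\[
\Xi=E_S^TP_q(t_0)\,\mathrm{diag}\big((\mu_j(t_0)/\lambda_j)^q\big)+\cO(L^C\rho).
\]
The diagonal factor and its inverse are bounded by $2^Q\le L$. By~(\ref{nondeg}), $|\Xi^{-1}|\le L^C$ for all $q\in\cQ$, provided that $\rho$ is at most a sufficiently high power of $1/L$.

\medskip\noindent\textbf{Step 2.} We introduce coordinates and prove~(i).

Equations~(\ref{X0})--(\ref{Xj}) and Cauchy's estimate give $D\Phi=P(t_0)+\cO(L^C\rho)$. By Jacobi's identity for complementary minors,
\[
|\det P_s^y|=|\det P|\,|\det(\Pi_0E_S)|\ge L^{-C}.
\]
Fix a radius $r$, a sufficiently high power of $1/L$, and require $\sigma\le r$. On the ball $|\eta|+|w|\le r$, the maps $\Phi$ and $(\eta,w)\mapsto(\Phi^y,w)$ are then injective. Their derivatives and the inverses of these derivatives are bounded by $L^C$, and their images contain balls of radius $rL^{-C}$ about the images of the origin.

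We may therefore use $(y,w)$ as holomorphic coordinates for $|y-\hat x^y(t_0)|\le r_1$ and $|w|\le r_1$, where $r_1=rL^{-C}$. In these coordinates, $z=Z(y,w)$ with $|D_wZ|\le L^C$. Define $h(t_0,y)=Z(y,0)$. Its graph consists of the points $X_0(t_0;\eta)$, so $h$ is analytic in both arguments and real for real $y$.

We now fix the remaining constants, in this order. Choose $a$ so large that the tube $\cU_{t_0}$, with complex $z$ allowed, lies in the region where both coordinate bounds hold with $r_1/2$. Then take $\delta\le L^{-C}$, and delete from $\cQ$ the orders $q\le C\log L/\log G$. Since $q!\,G^{-q}\le G^{-q/2}$, this makes $\sigma$ and $q!\,G^{-q}$ smaller than each of the finitely many powers of $1/L$ that are needed below.

The solutions on $\cM_t$ are the $X_0(t;\eta)$ with real $\eta$. They stay within distance $1$ of $\xi(0)$ on the unit disc about each point of $I$, which gives the bounds on their derivatives. Finally, $|\hat x-x_*|\le\sigma+\delta\le\delta^{1/2}$ on $I$. This proves~(i).

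\medskip\noindent\textbf{Step 3.} We prove~(ii) and~(iii).

By~(\ref{key}),
\[
|w|\le L^CG^{-q}(q!+|F_q|).
\]
Since $|z-h(t_0,y)|\le L^C|w|$, statement~(ii) follows on returning to the original unit of time.

The equation $F_q=0$ is equivalent to
\[
w=\Theta(y,w),\qquad \Theta=-\Delta^{-q}\,\Xi^{-1}f_q.
\]
The map $\Theta$ is holomorphic and bounded by $L^Cq!\,G^{-q}$, which is much smaller than $r_1$. By Cauchy's estimate, it is a contraction in $w$ on $|w|\le r_1/2$. There is thus a unique solution $w(y)$, and it satisfies
\begin{equation}
|w_j|\le L^Cq!\,\lambda_j^{-q}. \label{wj}
\end{equation}
Put $\psi_q(y)=Z(y,w(y))$. This is the only zero of $F_q(y,\cdot)$ in the complex tube, so it is real for real $y$. At this zero, $D_wF_q=\Xi\Delta^q(I_n-D_w\Theta)$ is invertible, and hence so is $D_zF_q$. This proves~(iii). By uniqueness, $\psi_q$ is locally independent of $t_0$.

\medskip\noindent\textbf{Step 4.} We prove~(iv).

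Let $\eta(t,y)$ be the inverse of $\eta\mapsto X_0^y(t;\eta)$. It is constant along the solutions on $\cM_t$, and $|D_y\eta|\le L^C$. Along a solution of the reduced problem,
\[
\frac d{dt}\,\eta(t,y)=D_y\eta\,\big(g^y(y,\psi_q)-g^y(y,h)\big)=\cO(L^Cq!\,G^{-q}).
\]
Initially $|\eta|\le L^C\sigma$, and $|I|\le1$. The reduced solution therefore stays within $L^C(\sigma+q!\,G^{-q})$ of $x_*$. In particular, it cannot leave the tube. Since $L^C\sigma\le\delta^{1/2}$, the proof of Theorem~\ref{t-M} is complete.

\subsection{Proof of Theorem~\ref{t-F} \label{ss-F}}

If a row vector $\omega$ satisfies $\dot\omega=-\omega\,Dg$ along a solution of~(\ref{sys}), then $\frac d{dt}(\omega A^{(q)})=-\omega A^{(q+1)}$. Hence,
\begin{equation}
\omega A^{(q)}=(-d/dt)^q\,(\omega E_S). \label{adj}
\end{equation}
We construct a basis of such row vectors along $X_n$, again one mode at a time.

Put $J_{-1}=J$ and $J_i=Dg(X_i)$ for $0\le i\le n$. Then $|J_0-J|\le L^C\rho$ on $R_0$, and $|J_i-J_{i-1}|\le L^C|w_i|$ on $R_i$ for $i\ge1$. Start from
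\[
\omega_0^{-1}=\Pi_s\ \text{ on }R_0,\qquad \omega_j^{-1}=\pi_j\exp\Big(-\int_{t_0}^t\mu_j\Big)\ \text{ on }R_j\quad(j\ge1),
\]
where the superscript is an index. These functions solve $\dot\omega=-\omega J$ and are bounded by $L^C$. For $i=0,\dots,n$, define $\omega_j^i=\omega_j^{i-1}+u$ on $R_{\max(i,j)}$ by solving the linear equation
\[
u=-\cG'\big[u(J_i-J)+\omega_j^{i-1}(J_i-J_{i-1})\big]
\]
with a Neumann series. Then $\dot\omega_j^i=-\omega_j^iJ_i$, and $\|u\|\le L^C\|J_i-J_{i-1}\|$.

The $m\times N$ matrix $\omega_0^0(t;\eta)$ does not depend on $t_0$. It is holomorphic in $\eta$, real for real $\eta$, and close to $\Pi_s$. Define
\[
\cE_t(X_0(t;\eta))=\ker\omega_0^0(t;\eta).
\]
These spaces have dimension $n$ and are invariant under the linearized flow. They are complementary to $T\cM_t$, because $\omega_0^0\,D_\eta X_0=I_m+\cO(L^C\rho)$.

Now let $\Phi(\eta,w)=(y,\psi_q(y))$. We estimate the $q$th derivative at $t_0$ of each increment $u$ by~(\ref{cauchy}).
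\begin{itemize}
\item If $i>j$, it is at most $L^C|w_i|\lambda_i^q\le L^Cq!$, by~(\ref{wj}).
\item If $i\le j$ and $j\ge1$, it is at most $L^C\rho\,\lambda_j^q$.
\item If $i=j=0$, it is at most $L^Cq!$, as is the $q$th derivative of $\Pi_s$.
\end{itemize}
Let $W_s=\omega_0^n(t_0)$, and let $W_f$ have the rows $\omega_j^n(t_0)$, $j\ge1$. Equation~(\ref{adj}) gives
\[
W_sA^{(q)}=\cO(L^Cq!),\qquad W_fA^{(q)}=\Delta^q\,\Xi',
\]
where
\[
\Xi'=\mathrm{diag}\big((\mu_j(t_0)/\lambda_j)^q\big)\,\Pi_q(t_0)E_S+\cO\big(L^C(\rho+q!\,G^{-q})\big).
\]
By~(\ref{nondeg}), $|(\Xi')^{-1}|\le L^C$. Thus $A^{(q)}$ has rank $n$, and
\[
\begin{pmatrix}W_s\\ W_f\end{pmatrix}A^{(q)}(\Xi')^{-1}\Delta^{-q}=\begin{pmatrix}\cO(L^Cq!\,G^{-q})\\ I_n\end{pmatrix}.
\]
The square matrix on the left is $P^{-1}(t_0)+\cO(L^C\rho)$, so it and its inverse are bounded by $L^C$. The span of $A^{(q)}$ therefore makes an angle of at most $L^Cq!\,G^{-q}$ with $\ker W_s$.

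Finally, $W_s-\omega_0^0(t_0;\eta)$ and $\eta-\eta(t_0,y)$ are both $\cO(L^C|w|)$. By~(\ref{wj}) and Cauchy's estimate in $\eta$, the space $\ker W_s$ is within an angle $L^Cq!\,G^{-q}$ of $\cE_{t_0}(y,h(t_0,y))$. The proof of Theorem~\ref{t-F} is complete.

\section{Reaction Networks with Detailed Balance \label{s-db}}

In this section, we estimate $K$ for closed chemical systems. Consider finitely many reversible mass-action reactions $\alpha_r\rightleftharpoons\beta_r$, in detailed balance at a positive state $x^{\rm eq}$. With $\gamma_r=\beta_r-\alpha_r$ and $u_i=\log(x_i/x_i^{\rm eq})$, the equations are
\begin{equation}
\dot x=\sum_r\gamma_r\,j_r,\qquad j_r=k_r\big(e^{\alpha_r\cdot u}-e^{\beta_r\cdot u}\big)=-k_r\,\theta_r(u)\,\gamma_r\cdot u. \label{db}
\end{equation}
Here $\theta_r(u)=\int_0^1e^{(\alpha_r+s\gamma_r)\cdot u}\,ds$ is entire, and positive for real $u$. The rate constants $k_r>0$ are arbitrary. They need not fall into separated groups.

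\begin{THEOREM}\label{t-db}
Fix the reactions, the state $x^{\rm eq}$, and a compact set $\mathcal{C}\subset(0,\infty)^N$. There is a constant $C$ such that, whenever $0<k_r\le1/\eps$ for all $r$ and $\eps\le1/2$, every solution of~(\ref{db}) that stays in $\mathcal{C}$ for $t\ge0$ satisfies
\[
K(0)\le C(\log1/\eps)^2.
\]
\end{THEOREM}

After $\eps$ is changed by a constant factor, Theorems~\ref{t-M} and~\ref{t-F} apply with $\delta=0$. Every such trajectory, initial layers included, thus lies exactly on a sequence of at most $(\log1/\eps)^C$ slow manifolds. The CSP iteration approximates these manifolds and their fibers beyond all orders, uniformly in the rate constants.

\medskip
\begin{PROOF}
In this proof, the constants $c,C>0$ depend on the fixed data but not on the $k_r$.

\medskip\noindent\textbf{Step 1.} We show that the trajectory has bounded length.

Number the reactions so that $k_1\ge k_2\ge\cdots$. Let $H(x)=\sum_lx_l(u_l-1)$, so $\nabla H=u$. On the positive part of $x+\mathrm{span}(\gamma_1,\dots,\gamma_i)$, the function $H$ has a unique minimum $x^{(i)}$. It depends smoothly on $x$ and is characterized by $\gamma_r\cdot u^{(i)}=0$ for $r\le i$; see~\cite{HJ72}.

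Put $H_i=H(x)-H(x^{(i)})$. Then $\nabla H_i=u-u^{(i)}$. By the strict convexity of $H$, the quantities $\sqrt{H_i}$, $|u-u^{(i)}|$, and $d_i=\max_{r\le i}|\gamma_r\cdot u|$ are comparable on $\mathcal{C}$. Hence,
\[
\dot H_i\le-c\sum_{r\le i}k_r(\gamma_r\cdot u)^2+C\sqrt{H_i}\sum_{r>i}|j_r|.
\]
The first sum is at least $k_id_i^2\ge c|j_i|\sqrt{H_i}$. Therefore, almost everywhere,
\[
\frac d{dt}\sqrt{H_i}\le-c|j_i|+C\sum_{r>i}|j_r|.
\]
Downward induction on $i$ gives $\int_0^\infty|j_i|\,dt\le C$, so $\int_0^\infty|\dot x|\,dt\le C$.

\medskip\noindent\textbf{Step 2.} Let $x_0\in\mathcal{C}$ and $\omega=|g(x_0)|$. We show that the solution through $x_0$ is holomorphic in the sector $|\arg t|<\pi/4$, $|t|<c/\omega$, and that $|x-x_0|\le1/8$ there.

Let $\Gamma$ have the columns $\gamma_r$. Equation~(\ref{db}) reads
\[
Y(u)\dot u=-A(u)u,\qquad Y=\mathrm{diag}(x),\quad A=\Gamma\,\mathrm{diag}(k_r\theta_r)\,\Gamma^T.
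\]
We use Stewart's theorem~\cite{S89}: for a fixed real matrix $X$ of full column rank, the matrices $(X^TDX)^{-1}X^TD$ are bounded uniformly over all positive diagonal $D$. Taking for $X$ a basis of the range of $\Gamma^T$, we obtain $|D\Gamma^Tu|\le C|\Gamma D\Gamma^Tu|$. Let the subscript $0$ denote values at $x_0$, and put $v=u-u_0$. For complex $v$ with $|v|\le1$, it follows that $|(A(u)-A_0)u|\le C|v|\,|A_0u|$. Since $|A_0u_0|=\omega$,
\[
Y_0\dot v+A_0v=f,\qquad |f|\le C\omega+C|v|\,(|\dot v|+|A_0v|).
\]

On a ray $t=se^{i\vartheta}$, $|\vartheta|\le\pi/4$, take the real part of the Hermitian product of this equation with $dv/ds$, and integrate. The matrix $A_0$ is symmetric and nonnegative, and $v(0)=0$. Hence $\int_0^s|\dot v|^2\le C\int_0^s|f|^2$. The equation gives the same bound for $A_0v$. As long as $|v|\le c$, the last terms of $f$ can be absorbed, so
\[
\int_0^s|\dot v|^2\le Cs\omega^2,\qquad |v|\le Cs\omega.
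\]
The solution therefore continues along each ray up to $s=c/\omega$, which proves the claim.

\medskip\noindent\textbf{Step 3.} We count the resolved intervals.

Put $t_0=0$. Given $t_k$, let $\omega_k=|\dot x(t_k)|$ and $s_k=c/(2\omega_k)$, with $c$ from Step~2. Stop if $s_k\ge1$. Otherwise, let $t_{k+1}$ minimize the speed on $[t_k+s_k/2,\,t_k+s_k]$. By Step~2 and Cauchy's estimate, $\omega_{k+1}\le C\omega_k$.

Either $\omega_{k+1}\le\omega_k/2$, or the trajectory travels a distance of at least $c/8$ during this interval. By Step~1, the second alternative occurs at most $C$ times. Since $\omega_0\le C/\eps$, the process stops after at most $C\log(1/\eps)$ steps.

Each interval $[t_k,\,t_k+\min(s_k,1)]$ is covered by $C\log(1/\eps)$ intervals that are $0$-resolved. The first has length comparable to $\eps$. The others are contained in intervals $[t_k+s,\,t_k+5s/4]$, whose neighborhoods lie in the sector of Step~2.
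\end{PROOF}

\section{Projection of Initial Conditions and Limits of the Theory \label{s-disc}}

\subsection{Linear Projection}

The theorems make no assumption on the stability of the fast modes. When these modes are damped, the spaces $\cE_t$ play the same role as the tangent spaces to Fenichel's fibers. Projection along them matches an initial condition with a slow solution, and the error is quadratic in the distance. We use the unit of time and the exponents of Lemma~\ref{l-win}.

\begin{PROP}
Let $t_0\in I$, and suppose that $\mathrm{Re}\,\mu_j\le-\beta\le0$ on $[t_0,t_0+1]$ for all $j$. Let $p\in\cM_{t_0}$ and $f\in\cE_{t_0}(p)$, with $|f|\le\eps^C$. On that interval, the solutions through $p+f$ and $p$ differ by at most
\[
\eps^{-C}\big(e^{-\beta(t-t_0)}|f|+|f|^2\big).
\]
\end{PROP}

\begin{PROOF}
In the basis $P$, the variational equation along the solution through $p$ is $\dot u=(M+E)u$, with $|E|\le L^C\rho\le1$. Its forward propagator is therefore bounded. On $\cE_t$, the slow and fast components satisfy $|u_s|\le|u_f|$, because $\omega_0^0$ is close to $\Pi_s$. Hence $\frac d{dt}|u_f|\le(2-\beta)|u_f|$ there. The nonlinear remainder is $\cO(L^C|f|^2)$, by variation of constants.
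\end{PROOF}

\subsection{The Normalizing Factor Must Be Dropped}

The following example uses a matrix of the type introduced by Kreiss~\cite{K78}. Let $\lambda=\eps^{-1/2}$,
\[
\Sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
V=\begin{pmatrix}-\lambda&\lambda^2\\0&-\lambda\end{pmatrix},\qquad T(y)=e^{y\Sigma},
\]
and let $h(y)=-T(y)(0,1)^T$. Consider
\begin{equation}
\dot y=1,\qquad \dot z=g_2(y,z)=TVT^{-1}(z-h(y))+h'(y). \label{ex}
\end{equation}
The substitution $z=h+Tw$ gives $\dot w=(V-\Sigma)w$, with exponents $-\lambda\pm i\sqrt{\lambda^2+1}$. Thus $z=h(y)$ is an exact, strongly attracting slow manifold. The Jacobian has the well-separated eigenvalues $0,-\lambda,-\lambda$.

Apply the CSP method of~\cite{ZKK04b}, starting from the coordinate basis. The block $\Lambda^{21}$ vanishes at every iteration, $\Lambda^{11}=TVT^{-1}$, and $B^1_{(q)}$ has the form $(-\Psi_q,I_2)$. By~(\ref{csp}), the amplitudes $r_q=B^1_{(q)}g$ satisfy $r_{q+1}=TV^{-1}T^{-1}\dot r_q$. Hence $r_q=T(c_q+C_qw)$, where $c_0=(1,0)^T$, $C_0=V$, and
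\[
c_{q+1}=V^{-1}\Sigma\,c_q,\qquad C_{q+1}=V^{-1}\big(\Sigma C_q+C_q(V-\Sigma)\big).
\]
Since $V^{-1}\Sigma=\mathrm{diag}(-1,0)+\cO(1/\lambda)$, we have $c_q=((-1)^q,0)^T+\cO(1/\lambda)$ for each fixed $q$. The fast amplitude on the exact slow manifold does not decrease.

The CSP manifolds $w=w^{(q)}$ of~\cite{ZKK04b} are defined by evaluating $B^1_{(q)}$ on the preceding manifold. This gives
\[
V(w^{(q-1)}-w^{(q)})=c_q+C_qw^{(q-1)}.
\]
In the norm $(w_1^2+\lambda^2w_2^2)^{1/2}$, the matrices $V$, $\Sigma$, and $C_q$ are $\cO(\lambda)$, and $V^{-1}$ is $\cO(1/\lambda)$. It follows that, for every fixed $q\ge1$ and small $\eps$,
\[
|w^{(q-1)}|+|w^{(q)}|\ge c(q)\,\eps,\qquad c(q)>0.
\]
The normalized iteration never produces two consecutive manifolds with error $o(\eps)$.

Without the normalization, we use $\Sigma^2=-I_2$ to find, in the same norm,
\[
F_q=h^{(q)}+T\big[(V+(q-1)\Sigma)(V-\Sigma)^{q-1}+\cO(\lambda^{q-2})\big]w.
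\]
Here $\lambda^{-2}\det(V+(q-1)\Sigma)\to2-q$. For every $q\ne2$, the error of $\cK_S^{(q)}$ is therefore $\cO(\eps^{(q-1)/2})$. The degeneracy at $q=2$ illustrates how exceptional orders arise.

If the diagonal of $V$ is replaced by zero, the Jacobian of~(\ref{ex}) is nilpotent everywhere, and~(\ref{csp}) cannot even be started. The system still has two fast modes, with exponents $\pm i\sqrt{\lambda^2+1}$, and Theorem~\ref{t-M} applies. The time scales of the theorem are those of the variational equation, and they need not be visible in the spectrum of the Jacobian.

\subsection{Further Limitations}

The tube cannot have a fixed radius. Consider the recombination $\eps\dot z=-z^2$, with $x_*=0$ and $\delta=0$. The zero of $F_q=q!(-1/\eps)^qz^{q+1}$ is degenerate, so~(iii) forces $S=\emptyset$. The solutions $z_0/(1+z_0t/\eps)$ satisfy~(i) only if $|z_0|\le\eps/\ell$. On the longest window, the radius of the tube is thus at most $\eps$ times the number of windows.

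Two questions are not settled here. The theorems assert that suitable windows, sets $S$, and orders exist, but they give no efficient rule for selecting them, and the constants are far from practical. Also, statement~(iv) controls the error within one window. Its accumulation over successive windows depends on the conditioning of the initial value problem and has not been estimated.

\appendix
\section{Linear Systems with Large Coefficients}

The tools in this appendix are quantitative versions of classical ones. The reduction by shearing and block splitting goes back to Hukuhara, Turrittin, and Sibuya, and the integration from the vertices of a polygon is standard in that theory; see~\cite{W65}. Polynomial cyclic vectors were constructed by Katz~\cite{Ka87}. Hu and Bremer~\cite{HB23} use cyclic vectors and slowly varying exponents in a numerical method for systems with distinct eigenvalues.

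\begin{LEMMA}\label{l-cut}
Let $A\ge1$ and $0<\kappa<1/2$. Let $f$ be holomorphic on $\Omega(I)$, with $|f|\le L^A$ and $L$ large. Then $I$ can be cut into at most $C(A,\kappa)(\log L)^3$ intervals $I'$ such that, on each $\Omega(I')$, the function $f$ is either \emph{small}, $|f|\le L^{-A}$, or \emph{steady}, that is, zero-free with $|f(t)/f(t')-1|\le\kappa$ for all $t,t'$.
\end{LEMMA}

Both properties pass to subintervals. Several functions are treated by superimposing their partitions.

\medskip
\begin{PROOF}
Let $|I|=1$, cut $I$ into $100$ equal parts, and let $I_1$ be one of them. If $f$ is not small on $\Omega(I_1)$, choose $t_1\in\Omega(I_1)$ with $|f(t_1)|>L^{-A}$. Then $|f/f(t_1)|<e^b$ for $|t-t_1|\le1/2$, where $b=2A\log L$. By Jensen's formula, the set $Z$ of zeros in $|t-t_1|\le1/4$ has at most $Cb$ elements, counted with multiplicity. By~\cite[Section~3.9, Lemma~$\alpha$]{T86},
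\[
\Big|\frac{\dot f}{f}-\sum_{\zeta\in Z}\frac1{t-\zeta}\Big|\le Cb\qquad\text{for }|t-t_1|\le1/8.
\]
Hence $|\dot f/f|\le Cb/d(t)$ on $\Omega(I_1)$, where $d=\min(1,\mathrm{dist}(\cdot,Z))$.

Bisect $I_1$ repeatedly. Stop at $I'$ when $|I'|\le c\kappa\min_{I'}d/b$ or $|I'|\le c\kappa L^{-2A}$, with $c$ a small absolute constant. In the first case, $f$ is steady. In the second, $f$ varies by at most $\kappa L^{-A}/2$ on $\Omega(I')$, so it is small or steady. There are at most $Cb$ generations, and at most $Cb^2$ intervals are bisected in each.
\end{PROOF}

For real $t_0$ and an angle $\varphi\in[\pi/6,\pi/3]$, define the rhombus
\[
R(t_0,s)=\{t_0+s(\alpha e^{i\varphi}+\beta e^{-i\varphi}):\ -1<\alpha,\beta<1\}.
\]
It is symmetric about the real axis, and it lies between the discs of radii $s/2$ and $2s$ about $t_0$.

\begin{LEMMA}\label{l-rh}
For each $k$ there is a constant $c_k\in(0,1)$ with the following property. Given at most $k$ nonzero numbers $\nu_j$, one can choose $\varphi$ so that, on every rhombus $R(t_0,s)$ and for every holomorphic $\mu$ with $|\mu-\nu_j|\le c_k|\nu_j|/2$, the operators $d/dt\pm\mu$ have right inverses of norm at most $2/(c_k|\nu_j|)$ on the bounded holomorphic functions.
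\end{LEMMA}

\begin{PROOF}
Choose $\varphi$ so that $|\mathrm{Re}(\nu_je^{\pm i\varphi})|\ge c_k|\nu_j|$ for all $j$. This is possible because each $j$ excludes a set of angles of measure $\cO(c_k)$. At one vertex $t_j$, both outgoing edge directions $e$ satisfy $\mathrm{Re}(\nu_je)\le-c_k|\nu_j|$. Then $\mathrm{Re}(\nu_j(t-t_j))\le-c_k|\nu_j|\,|t-t_j|$ throughout the rhombus. The integral $\int_{t_j}^te^{\nu_j(t-\tau)}f(\tau)\,d\tau$ along the segment is therefore a right inverse of $d/dt-\nu_j$, of norm at most $1/(c_k|\nu_j|)$. A Neumann series handles $\mu-\nu_j$. For the other sign, use the opposite vertex.
\end{PROOF}

\begin{LEMMA}\label{l-lin}
Let $J$ be a holomorphic $N\times N$ matrix on $\Omega(I)$, with $|I|\,|J|\le L^A$ and $A\ge1$. There is a constant $C=C(N,A)$ such that, for large $L$, the interval $I$ can be cut into at most $(\log L)^C$ intervals $I'$ with the following property. On $\Omega(I')$ there are holomorphic matrices $P$ and $M$, with $M$ diagonal, such that
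\[
\dot P=JP-PM,\qquad |P|,\ |P^{-1}|,\ |I'|\,|M|\le L^C.
\]
\end{LEMMA}

\begin{PROOF}
The conclusion says that $v=Pu$ transforms $\dot v=Jv$ into $\dot u=Mu$. We use induction on $N$, the case $N=1$ being trivial. Let $|I|=1$ and $0\in I$. A scalar multiple of the identity can be moved from $J$ to $M$, so we assume $\mathrm{tr}\,J=0$. On an interval of length at most $L^{-A}$, a fundamental matrix serves as $P$, with $M=0$. We set such intervals aside whenever they occur.

\medskip\noindent\textbf{Step 1.} We pass to a scalar equation.

After $I$ is halved, the first $N$ derivatives of $J$ are bounded by $L^C$. For a row vector $b(t)$, put $\nabla b=\dot b+bJ$. Let $W_b$ have the rows $b,\nabla b,\dots,\nabla^{N-1}b$, where $b$ is a polynomial of degree less than $N$.

Fix $t_0$. The row $\nabla^jb$ is $b^{(j)}$ plus terms in lower derivatives of $b$. Hence some $b$ with coefficients bounded by $L^C$ makes $W_b(t_0)$ the identity. Now $\det W_b(t_0)$ is a homogeneous polynomial of degree $N$ in the $N^2$ coefficients of $b$, and such a polynomial is determined by its values on the grid $\{0,\dots,N\}^{N^2}$. By the equivalence of norms, $|\det W_b(t_0)|\ge L^{-C}$ for some $b$ in this fixed finite set.

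Apply Lemma~\ref{l-cut} to these finitely many determinants. On each resulting interval, one of them is steady and bounded below by $L^{-C}$. With $u=W_bv$, the system becomes
\[
\dot u_j=u_{j+1}\quad(j<N),\qquad \dot u_N=a_1u_N+\dots+a_Nu_1,\qquad |a_j|\le L^C.
\]
Since $\mathrm{tr}\,J=0$, the coefficient $a_1$ is the logarithmic derivative of $\det W_b$. After one more halving, $|a_1|\le C_0/\ell$, where $C_0$ is absolute and $\ell$ is the length of the interval or of any subinterval.

\medskip\noindent\textbf{Step 2.} We balance the system.

Apply Lemma~\ref{l-cut} to $a_1,\dots,a_N$, with a small $\kappa=\kappa(N)$. On a resulting interval, with midpoint $t_0$ and length $\ell$, each $a_j$ is steady or bounded by $1$. Put $\lambda=\max_j|a_j(t_0)|^{1/j}$, and let $C_*=C_*(N)$ be large.

If $\lambda\ell\le C_*$, multiply $u_j$ by $\ell^{j-1}$. The coefficient matrix becomes $\cO(1/\ell)$, so a fundamental matrix and its inverse are bounded. This gives the conclusion with $M=0$.

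If $\lambda\ell>C_*$, multiply $u_j$ by $\lambda^{1-j}$. The system becomes
\[
\dot u=\lambda(A_0+E(t))u,\qquad |E|\le C(N)(\kappa+1/C_*),
\]
where $A_0$ is the companion matrix with coefficients $a_j(t_0)\lambda^{-j}$. The largest of these has modulus one, so $A_0$ has an eigenvalue of modulus at least $1/N$. On the other hand, $|\mathrm{tr}\,A_0|\le C_0/C_*\le1/2$. The spectrum of $A_0$ thus has diameter at least $1/(2N)$, and it splits into two nonempty groups at distance at least $1/(2N^2)$. After a constant similarity, whose condition number is bounded in terms of $N$, we have $A_0=\mathrm{diag}(A_1,A_2)$ accordingly.

\medskip\noindent\textbf{Step 3.} We split the system.

Let $u=(u^1,u^2)$ be the corresponding decomposition. The graph $u^2=Xu^1$ is invariant if
\[
\dot X-\lambda(A_2X-XA_1)=\lambda(E_{21}+E_{22}X-XE_{11}-XE_{12}X).
\]
The eigenvalues of $X\mapsto A_2X-XA_1$ have modulus at least $1/(2N^2)$. Put this operator in Schur form. Lemma~\ref{l-rh} and back substitution show that the left member has a right inverse of norm at most $C(N)/\lambda$ on a rhombus $R(t_1,\ell/2)$ about any point $t_1$ of the interval.

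For small $\kappa$ and large $C_*$, the contraction principle gives a solution with $|X|\le1/2$. In the same way, we obtain an invariant graph $u^1=Yu^2$ with $|Y|\le1/2$. The matrix $\left(\begin{smallmatrix}I&Y\\X&I\end{smallmatrix}\right)$ then transforms the system into two uncoupled systems of smaller dimension, with coefficients bounded by $L^C$.

Cut the interval into eight equal parts, and take $t_1$ to be the midpoint of each part $I'$. The rhombus then contains $\Omega(I')$. Apply the induction hypothesis to both blocks, and superimpose the two partitions.
\end{PROOF}

\end{document}
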